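\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Sobolev mappings into the Heisenberg group]{Lipschitz approximation of Sobolev mappings into the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

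\begin{abstract}
DeJarnette, Haj\l{}asz, Lukyanenko and Tyson asked when Lipschitz mappings are dense in $W^{1,p}(M,\Hb^n)$, where $M$ is a compact Riemannian manifold and $\Hb^n$ is the Heisenberg group. We give the complete answer for $\Hb^1$: if $\dim M\geq 2$, density holds if and only if $p\geq 2$. The positive part is true for every complete, separable, purely $2$-unrectifiable target. It rests on a factorization of Sobolev mappings, which need not be continuous, through metric trees. We also answer the question for all $n$ when $p<n+1$: if $\dim M>n$, density fails in this whole range, even for $p<n$, where Lipschitz homotopy groups give no obstruction.
\end{abstract}

\maketitle

\section{Introduction}

DeJarnette, Haj\l{}asz, Lukyanenko and Tyson \cite{DHLT} put forward the following question about the Heisenberg group $\Hb^n$ with its Carnot--Carath\'eodory metric.

\begin{question}
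\label{Q}
Let $M$ be a compact Riemannian manifold, with or without boundary, and let $1\leq p<\infty$. When are Lipschitz mappings dense in $W^{1,p}(M,\Hb^n)$?
\end{question}

As in \cite{DHLT}, the distance between two mappings is measured in $W^{1,p}(M,\ell^\infty)$ after a Kuratowski embedding of the target. We denote this distance by $\varrho_p$, see \eqref{rho}. A Sobolev mapping into $\Hb^n$ is almost everywhere tangent to the horizontal distribution. Convolution destroys this property, and there is no nearest point projection that would restore it.

Two results on Question~\ref{Q} are known to us. The first is from \cite{DHLT}, and the second is due to Haj\l{}asz, Schikorra and Tyson \cite{HST}.

\begin{theorem}
\label{K1}
If $\dim M\leq n$, then Lipschitz mappings are dense in $W^{1,p}(M,\Hb^n)$ for all $1\leq p<\infty$. If $\dim M\geq n+1$ and $n\leq p<n+1$, they are not dense.
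\end{theorem}

\begin{theorem}
\label{K2}
If $n$ is even, $\dim M\geq 2n$ and $2n-1\leq p<2n$, then Lipschitz mappings are not dense in $W^{1,p}(M,\Hb^n)$.
\end{theorem}

Both negative statements come from non-trivial Lipschitz homotopy groups. This agrees with the theory of Bethuel \cite{Bethuel} and Hang and Lin \cite{HangLin} for manifold targets, where the local obstruction to density is the homotopy group $\pi_{\lfloor p\rfloor}$. The groups $\pi_k^{\Lip}(\Hb^1)$, $k\geq 2$, and $\pi_k^{\Lip}(\Hb^n)$, $k<n$, vanish \cite{Gromov,WY1,WY2}. One may therefore expect density when $n=1$, $p\geq 2$, and also when $p<n$. However, for metric targets the vanishing of these groups does not imply density \cite{HS}; see also the survey \cite{Schikorra}. We are not aware of an earlier proof of density in any case with $\dim M>n$.

We show that the first expectation is right and the second is wrong. Our main result settles Question~\ref{Q} for $n=1$.

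\begin{theorem}
\label{Main}
Let $\dim M\geq 2$. Lipschitz mappings are dense in $W^{1,p}(M,\Hb^1)$ if and only if $p\geq 2$.
\end{theorem}

The topology of $M$ plays no role here. Theorem~\ref{Main} is contained in the next two results. A metric space $Y$ is \emph{purely $k$-unrectifiable} if every Lipschitz image in $Y$ of a subset of $\R^k$ has $k$-dimensional Hausdorff measure zero. The group $\Hb^1$ is purely $2$-unrectifiable, and so is every Carnot group whose horizontal layer contains no two-dimensional abelian subalgebra \cite{AK,Magnani}.

\begin{theorem}
\label{Pos}
Let $Y$ be a complete, separable, purely $2$-unrectifiable metric space, let $2\leq p<\infty$, and let $u\in W^{1,p}(M,Y)$. Then for all large $\lambda$ there are $\lambda$-Lipschitz mappings $u_\lambda:M\to Y$ such that
$$
\lambda^p\,|\{u_\lambda\neq u\}|\to 0
\quad\text{and}\quad
\varrho_p(u_\lambda,u)\to 0
\quad\text{as } \lambda\to\infty.
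$$
\end{theorem}

\begin{theorem}
\label{Neg}
If $\dim M\geq n+1$ and $1\leq p<n+1$, then Lipschitz mappings are not dense in $W^{1,p}(M,\Hb^n)$.
\end{theorem}

The new range in Theorem~\ref{Neg} is $1\leq p<n$. In that range the proof depends on the metric $\varrho_p$, and we claim nothing about weaker notions of convergence. We do not treat the case $n\geq 2$, $p\geq n+1$.

The metric $\varrho_p$ is too strong for smooth approximation. If $\pi:\Hb^n\to\R^{2n}$ is the horizontal projection, closeness of $u$ and $v$ in $\varrho_p$ forces $\pi\circ u=\pi\circ v$ on most of the set where $u$ has non-zero derivative \cite{DHLT}. For smooth mappings we use instead
$$
\sigma_p(u,v)=\|d(u,v)\|_{L^p}+\|D(\pi\circ u)-D(\pi\circ v)\|_{L^p},
$$
and we find the same threshold.

\begin{theorem}
\label{Smooth}
Let $\dim M\geq 2$. Horizontal $C^\infty$-mappings are dense in $W^{1,p}(M,\Hb^1)$ with respect to $\sigma_p$ if and only if $p\geq 2$.
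\end{theorem}

The method also applies to energy minimizers. Capogna and Lin \cite{CL} proved that minimizers from planar domains into $\Hb^n$ are locally Lipschitz. For $n=1$ we obtain this in every dimension.

\begin{corollary}
\label{Min}
Let $\Omega\subset\R^m$ be open and let $Y$ be as in Theorem~\ref{Pos}. Suppose that in every ball $B\Subset\Omega$ the mapping $u\in W^{1,2}_{\loc}(\Omega,Y)$ minimizes the Korevaar--Schoen energy among mappings with the same trace. Then $u$ is locally Lipschitz.
\end{corollary}

Let us describe the ideas behind the proofs.

We start from the method by which Goldstein and Haj\l{}asz \cite{GH} smooth a Lipschitz mapping $f$ whose derivative has rank at most one. They factor $f$ through a metric tree and carry out the approximation inside the tree, where the constraint holds automatically. The factorization goes back to Wenger and Young \cite{WY2}, and it was developed further in \cite{EH,Zust}. The tree is a quotient of the domain by the distance $\inf_\gamma\operatorname{length}(f\circ\gamma)$.

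This definition is not available to us. If $p\leq\dim M$, a Sobolev mapping $u$ may be discontinuous everywhere, and it has no meaning on an individual curve. We use a dual definition. Pure $2$-unrectifiability implies that the differentials of all functions $h\circ u$, with $h$ $1$-Lipschitz, are multiples of one measurable $1$-form $\xi$, with factors in $[-1,1]$. On the universal cover $\widetilde M$ we consider \emph{all} Sobolev functions whose differentials have this property, and we measure the distance between two points by how far these functions can separate them. This produces a length space $Z$ and a factorization
$$
\widetilde M\xrightarrow{\ \psi\ }Z\xrightarrow{\ \phi\ }Y
$$
of the lift of $u$, where $\psi$ is Sobolev and $\phi$ is $1$-Lipschitz.

If $a$ and $b$ are two such functions and $p\geq 2$, then the form $a\,Db$ is closed. This excludes circles in $Z$, so $Z$ is a tree. Lipschitz mappings into a complete tree can be extended, even equivariantly. We can thus replace $\psi$ by a Lipschitz mapping on the set where the maximal function of $|\xi|$ is large, and compose with $\phi$. For Theorem~\ref{Smooth} we run the same construction on $M$ itself. The resulting space retracts onto finite graphs, which take the place of the finite trees of \cite{GH}.

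Theorem~\ref{Neg} has a measure-theoretic proof. We construct a Sobolev mapping that sends a set of positive measure onto a Cantor family of parallel horizontal $n$-planes. No Lipschitz mapping can agree with it on a subset of positive measure.

Several ingredients are borrowed. Distances defined by duality, and the midpoint argument in Lemma~\ref{Llength}, are familiar from Dirichlet forms, see \cite{Stollmann}. Other pull-back metrics for Sobolev mappings appear in \cite{CS}. The truncation by the maximal function is classical \cite{AF}, and it is also behind the positive part of Theorem~\ref{K1}. The exponent $2$ enters for the same reason as in the lifting of circle-valued mappings \cite{BZ}.

Sections~\ref{S2} and~\ref{S3} contain the facts about metric spaces and Sobolev mappings that we need. The factorization is constructed in Section~\ref{S4}. Theorems~\ref{Pos}, \ref{Neg} and~\ref{Smooth} are proved in Sections~\ref{S5}, \ref{S6} and~\ref{S7}, respectively.

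\subsection*{Notation}
Throughout, $M$ is a smooth, compact, connected Riemannian manifold of dimension $m$, possibly with boundary. It carries its length metric, and $|A|$ is the volume of a set $A$. All metrics are denoted by $d$, and differentials by $D$. Open and closed balls are $B(z,r)$ and $\overline B(z,r)$, and $t_+=\max\{t,0\}$. The constant $C$ may change from line to line. For a Lipschitz curve $\gamma$ and Lipschitz functions $\alpha,\beta$ we write $\int_\gamma\alpha\,d\beta=\int(\alpha\circ\gamma)(\beta\circ\gamma)'\,dt$.

\section{Metric spaces}
\label{S2}

\subsection{Metric trees}
A \emph{metric tree} is a geodesic space in which two distinct points are the endpoints of exactly one arc. We will recognize trees by the following criterion \cite[Theorem~2.15]{GH}.

\begin{lemma}
\label{Ltree}
A length space that admits no one-to-one Lipschitz mapping from $\Sph^1$ is a metric tree.
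\end{lemma}

Every metric tree satisfies the four-point inequality
\begin{equation}
\label{four}
d(w,w')+d(z,z')\leq\max\{d(w,z)+d(w',z'),\ d(w',z)+d(w,z')\}.
\end{equation}
A complete metric tree is \emph{hyperconvex} \cite{Kirk}: any family of closed balls $\overline B(z_i,r_i)$ with $d(z_i,z_j)\leq r_i+r_j$ for all $i,j$ has a common point.

Equivariant extension theorems like the next one are known, see for instance \cite{GK}. We include a short proof.

\begin{lemma}
\label{Lext}
Let a group $\Gamma$ act by isometries on a metric space $X$ and on a complete metric tree $Z$. If $A\subset X$ is non-empty and invariant, then every equivariant $L$-Lipschitz mapping $f:A\to Z$ has an equivariant $L$-Lipschitz extension to $X$.
\end{lemma}

\begin{proof}
For a bounded, non-empty set $P\subset Z$ let $R_P(z)=\sup_{w\in P}d(z,w)$ and $\delta=\frac12\diam P$. By hyperconvexity there is $c\in Z$ with $R_P(c)\leq\delta$. For $w,w'\in P$, \eqref{four} gives $d(w,w')+d(z,c)\leq R_P(z)+\delta$. Taking the supremum over $w,w'$, and using the triangle inequality for the opposite estimate, we get
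$$
R_P(z)=\delta+d(z,c)\quad\text{for all } z\in Z.
$$
Thus $c=c(P)$ is the only minimum point of $R_P$, and $P\mapsto c(P)$ commutes with isometries. If the Hausdorff distance between $P$ and $P'$ is at most $\eps$, then $|R_P-R_{P'}|\leq\eps$. With $c'=c(P')$ it follows that
$$
2d(c,c')=\big(R_P(c')-R_{P'}(c')\big)+\big(R_{P'}(c)-R_P(c)\big)\leq 2\eps.
$$

For $x\in X$ let
$$
P(x)=\bigcap_{a\in A}\overline B\big(f(a),L\,d(x,a)\big).
$$
This set is bounded, and it is non-empty by hyperconvexity. If $z\in P(x)$, then $d(z,f(a))\leq L\,d(x,x')+L\,d(x',a)$ for all $a\in A$, so by hyperconvexity $\overline B(z,L\,d(x,x'))$ meets $P(x')$. Hence the Hausdorff distance between $P(x)$ and $P(x')$ is at most $L\,d(x,x')$. Moreover, $P(a)=\{f(a)\}$ for $a\in A$, and $P(\gamma x)=\gamma P(x)$ for $\gamma\in\Gamma$. The required extension is $x\mapsto c(P(x))$.
\end{proof}

\subsection{Finite graphs}
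A \emph{finite graph} in a metric space is either a point, or a connected union of finitely many rectifiable arcs (edges), any two of which meet at most in common endpoints (vertices). Its first Betti number is denoted by $b(G)$. The next lemma replaces the retraction onto a subtree used in \cite[Lemma~2.16]{GH}.

\begin{lemma}
\label{Lgraph}
Let $Z$ be a compact geodesic space in which the Betti numbers of finite graphs are bounded. Then there are finite graphs $G_1\subset G_2\subset\ldots\subset Z$ and $1$-Lipschitz retractions $r_j:Z\to G_j$ that are locally constant on $Z\setminus G_j$ and converge uniformly to the identity. On each $G_j$ the metric of $Z$ equals the path metric of $G_j$.
\end{lemma}

\begin{proof}
Let $G$ be any finite graph with the largest possible Betti number, and let $U$ be a component of $Z\setminus G$. Since $Z$ is geodesic, $U$ is open, any two of its points are joined by a rectifiable curve in $U$, and $\varnothing\neq\partial U\subset G$.

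We claim that $\partial U$ is a single point. Suppose that $a,a'\in\partial U$ are distinct, and take $z,z'\in U$ whose distances to $a$ and $a'$, respectively, are less than $d(a,a')/4$. Join $z$ and $z'$ by geodesics to nearest points $\bar z,\bar z'$ of $G$. Then $\bar z\neq\bar z'$, and there is a rectifiable curve from $\bar z$ to $\bar z'$ with image in $U\cup\{\bar z,\bar z'\}$. This image contains a rectifiable arc with the same endpoints \cite[Lemma~2.4]{GH}. Adding the arc to $G$ increases the Betti number, which is impossible.

Let $r$ be the identity on $G$, and let it send each component $U$ to the point $\partial U$. If $z$ and $z'$ do not lie in a common component, then a geodesic between them passes through $r(z)$ and $r(z')$. Hence $r$ is $1$-Lipschitz and $d(z,r(z))=\dist(z,G)$. A geodesic between two points of $G$ is mapped by $r$ to a curve in $G$ that is not longer, so the two metrics on $G$ agree.

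Finally, let $\{z_j\}$ be dense in $Z$ and let $G_0=G$. Obtain $G_j$ from $G_{j-1}$ by adding a geodesic from $z_j$ to a nearest point of $G_{j-1}$. Each $G_j$ has the largest Betti number, so the construction above gives $r_j$. By compactness, $\dist(\cdot,G_j)\to 0$ uniformly.
\end{proof}

\subsection{The Heisenberg group}
We regard $\Hb^n$ as $\R^n\times\R^n\times\R$ with the product
$$
(x,y,t)(x',y',t')=(x+x',\,y+y',\,t+t'+y\cdot x')
$$
and the neutral element $o$. Let $\pi(x,y,t)=(x,y)$. A curve or a mapping is \emph{horizontal} if it satisfies $Dt=y\cdot Dx$. The Carnot--Carath\'eodory distance is the infimum of the Euclidean lengths of $\pi\circ\gamma$ over horizontal curves $\gamma$ joining two points. We use the following known facts.

\begin{enumerate}[(H1)]
\item The metric is left invariant and complete, any two points are joined by a smooth geodesic, and $d(o,(x,y,t))$ is comparable to $|x|+|y|+|t|^{1/2}$. Lipschitz mappings into $\Hb^n$ are horizontal and locally Lipschitz as mappings into $\R^{2n+1}$.
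\item $\Hb^n$ is purely $(n+1)$-unrectifiable \cite{AK,Magnani}.
\item For $0\leq j\leq n-1$, every $L$-Lipschitz mapping $\Sph^j\to\Hb^n$ extends to a $C(n)L$-Lipschitz mapping of the ball \cite{Gromov,WY1}.
\item The function $d(a,b)$ is smooth on the set $\{(a,b):\pi(a)\neq\pi(b)\}$, see \cite{HZ}.
\end{enumerate}

\section{Derivatives of Sobolev mappings}
\label{S3}

Let $Y$ be a complete separable metric space. Fix a dense sequence $\{y_i\}$ in $Y$ and let $h_i=d(\cdot,y_i)$, so that $d(y,y')=\sup_i|h_i(y)-h_i(y')|$. A measurable mapping $u:M\to Y$ belongs to $W^{1,p}(M,Y)$ if $h_i\circ u\in W^{1,p}(M)$ for all $i$ and
$$
g_u:=\sup_i|D(h_i\circ u)|\in L^p(M).
$$
Every $1$-Lipschitz function $h:Y\to\R$ equals $\inf_i(h(y_i)+h_i)$. Therefore $h\circ u\in W^{1,p}(M)$ and $|D(h\circ u)|\leq g_u$. We put
\begin{equation}
\label{rho}
\varrho_p(u,v)=\|d(u,v)\|_{L^p}+\Big\|\sup_i|D(h_i\circ u)-D(h_i\circ v)|\Big\|_{L^p}.
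\end{equation}
This is the distance induced from $W^{1,p}(M,\ell^\infty)$ by the Kuratowski embedding $y\mapsto(h_i(y)-h_i(y_1))_i$, with derivatives taken in the weak$^*$ sense, see \cite{CE}. Our results hold for every choice of $\{y_i\}$.

We will often use the fact that two Sobolev functions have the same differential almost everywhere on the set where they are equal.

Let $\M$ be the Hardy--Littlewood maximal operator on $M$, and let $q:N\to M$ be a Riemannian covering. There are $r_0>0$ and $C$, depending only on $M$, such that if $a\in W^{1,p}_{\loc}(N)$ and $|Da|\leq g\circ q$, then
\begin{equation}
\label{pointwise}
|a(x)-a(x')|\leq C\,d(x,x')\big(\M g(q(x))+\M g(q(x'))\big)
\end{equation}
for all Lebesgue points $x,x'$ of $a$ with $d(x,x')\leq r_0$. This is the usual consequence of the Poincar\'e inequality \cite{HK}, since $q$ is an isometry on small balls.

\begin{lemma}
\label{Lrank}
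If $Y$ is purely $2$-unrectifiable and $u\in W^{1,p}(M,Y)$, then there is a measurable $1$-form $\xi$ on $M$ with $|\xi|=g_u$ such that $D(h_i\circ u)=t_i\xi$ a.e., where the functions $t_i$ are measurable and $|t_i|\leq 1$.
\end{lemma}

\begin{proof}
We work in a chart. By \eqref{pointwise}, applied to all $h_i\circ u$, almost all of the chart is covered by countably many measurable sets $A$ on which $u$ is Lipschitz. Fix $A$ and $i,j$, and let $H:\R^m\to\R^2$ be a Lipschitz mapping that equals $(h_i\circ u,h_j\circ u)$ on $A$.

If $P$ is parallel to a coordinate $2$-plane, then $u(A\cap P)$ has two-dimensional measure zero, and hence so has $H(A\cap P)$. By the area formula, the Jacobian of $H|_P$ vanishes a.e.\ on $A\cap P$. Fubini's theorem now shows that all $2\times2$ minors of $DH$ vanish a.e.\ on $A$.

Thus at almost every point all covectors $D(h_i\circ u)$ lie on one line. Let $\xi$ be the first non-zero one among them, rescaled to length $g_u$, and let $\xi=0$ if there is none.
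\end{proof}

A $1$-form with coefficients in $L^p_{\loc}(N)$ that is closed in the sense of distributions has local primitives in $W^{1,p}$, unique up to constants. It therefore defines a class in $H^1(N;\R)$. The class depends linearly on the form, and it vanishes exactly when the form has a primitive in $W^{1,p}_{\loc}(N)$. The next lemma is the place where $p\geq 2$ is essential.

\begin{lemma}
\label{Lclosed}
Let $p\geq 2$ and $a,b\in W^{1,p}_{\loc}(N)$, with $a$ bounded. If $Da\wedge Db=0$ a.e., then $a\,Db$ is a closed form in $L^p_{\loc}$.
\end{lemma}

\begin{proof}
In a chart, the identity
$\partial_i(a\,\partial_jb)-\partial_j(a\,\partial_ib)=\partial_ia\,\partial_jb-\partial_ja\,\partial_ib$
holds for smooth functions. Both sides are continuous as distributions under convergence of $a$ and $b$ in $W^{1,2}_{\loc}$.
\end{proof}

The last lemma of this section will be used for the negative results. It is close in spirit to the analysis of level sets in \cite{ABC}. We write points of $\R^{n+1}$ as $(x,s)\in\R^n\times\R$, and mappings into $\R^{n+1}$ as $F=(F',F_{n+1})$.

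\begin{lemma}
\label{Lrigid}
Let $\Omega\subset\R^{n+1}$ be open and $F\in W^{1,n}_{\loc}(\Omega,\R^{n+1})$. Consider the condition
\begin{equation}
\label{renorm}
\int_\Omega\beta(F_{n+1})\det D(F',\varphi)=0
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$ and all bounded $\beta\in C^1(\R)$.
\begin{enumerate}[(a)]
\item If $F$ is locally Lipschitz and $\det DF=0$ a.e., then \eqref{renorm} holds.
\item If \eqref{renorm} holds and $\mu:\R\to\R$ is strictly increasing, then the set $E$ of points where $F(x,s)=(x,\mu(s))$ has measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\varphi\,\beta(F_{n+1})$ is Lipschitz and has compact support, so
$$
0=\int\det D\big(F',\varphi\,\beta(F_{n+1})\big)=\int\beta(F_{n+1})\det D(F',\varphi)+\int\varphi\,\beta'(F_{n+1})\det DF,
$$
and the last integral is zero.

(b) If $|E|>0$, the Lebesgue differentiation theorem gives $z_0=(x_0,s_0)\in E$ such that
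\begin{equation}
\label{leb}
\int_{B(z_0,r)\setminus E}(1+|DF|^n)=o(r^{n+1}).
\end{equation}
By dominated convergence, \eqref{renorm} remains true when $\beta$ is the characteristic function of $(-\infty,\mu(s_0))$. On $E$ we then have $\beta(F_{n+1})=1$ if $s<s_0$ and $\beta(F_{n+1})=0$ otherwise. Also, $\det D(F',\varphi)=\partial_s\varphi$ a.e.\ on $E$.

Take $\varphi_r(z)=\varphi_1((z-z_0)/r)$, where $\varphi_1\in C_c^\infty(B(0,1))$ and $\int_{\R^n}\varphi_1(x,0)\,dx=1$. Since $|D\varphi_r|\leq C/r$, \eqref{renorm} and \eqref{leb} give
$$
0=\int_{\{s<s_0\}}\partial_s\varphi_r+o(r^n)=r^n+o(r^n),
$$
which is absurd.
\end{proof}

\section{Factorization of Sobolev mappings}
\label{S4}

In this section $2\leq p<\infty$, and $\xi$ is a measurable $1$-form on $M$ with $|\xi|\in L^p(M)$. We let $q:N\to M$ be either the identity or the universal covering, and $\Gamma$ is its group of deck transformations. The pull-back of $\xi$ to $N$ is also denoted by $\xi$.

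\subsection{Canonical factorization}
Let
$$
\F=\big\{a\in W^{1,p}_{\loc}(N):\ Da=t\xi \text{ a.e., for some measurable } t \text{ with } |t|\leq 1\big\}.
$$
This class is $\Gamma$-invariant. It is stable under adding constants, changing the sign, and taking the maximum or the minimum of two functions.

It is also stable under a.e.\ convergence to a finite limit. Indeed, by the Poincar\'e inequality such a sequence is locally bounded in $W^{1,p}$, so it converges weakly. The set of forms $t\xi$ with $|t|\leq 1$ is convex and closed in $L^p$, hence weakly closed.

Choose a countable $\Gamma$-invariant family $\F_0\subset\F$ that is dense in $\F$ in the topology of $L^1_{\loc}$. Let $N_0$ be the set of those common Lebesgue points $x$ of the functions in $\F_0$ for which $\M|\xi|(q(x))<\infty$. This set is invariant and has full measure. Define
$$
d_\xi(x,x')=\sup_{a\in\F_0}|a(x)-a(x')|,\qquad x,x'\in N_0.
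$$
By \eqref{pointwise},
\begin{equation}
\label{dxi}
d_\xi(x,x')\leq C\,d(x,x')\big(\M|\xi|(q(x))+\M|\xi|(q(x'))\big)
\quad\text{if } d(x,x')\leq r_0.
\end{equation}
Since $N$ is connected and $N_0$ is dense, $d_\xi$ is finite. It is a $\Gamma$-invariant pseudometric.

Identify points at distance zero, let $\widehat Z$ be the completion of the quotient, and let $\psi:N_0\to\widehat Z$ be the natural mapping. The group $\Gamma$ acts on $\widehat Z$ by isometries, and $\psi$ is equivariant. By \eqref{dxi}, $N_0$ is a countable union of measurable sets on which $\psi$ is continuous. Hence $\psi$ is measurable and $\widehat Z$ is separable.

Let $Z\subset\widehat Z$ consist of the points all of whose neighborhoods have preimages of positive measure. It is closed and invariant, and $\psi^{-1}(\widehat Z\setminus Z)$ is a null set by separability. We remove this null set from $N_0$. Then $Z$ is a complete separable metric space, $\psi:N_0\to Z$, and
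\begin{equation}
\label{dense}
\psi(N_1)\text{ is dense in } Z \text{ whenever } N_1\subset N_0 \text{ has full measure.}
\end{equation}

\begin{lemma}
\label{Ldual}
The class $\F$ consists exactly of the functions $\varphi\circ\psi$, where $\varphi:Z\to\R$ is $1$-Lipschitz. If $\varphi:Z\to\R$ is continuous and $\varphi\circ\psi\in\F$, then $\varphi$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
A function $a\in\F$ is an a.e.\ limit of functions from $\F_0$. Hence $|a(x)-a(x')|\leq d(\psi(x),\psi(x'))$ for $x,x'$ in a set $N_1$ of full measure. Thus $a=\varphi\circ\psi$ on $N_1$, where $\varphi$ is $1$-Lipschitz on $\psi(N_1)$. By \eqref{dense}, $\varphi$ extends to $Z$, and it is the only continuous function with $a=\varphi\circ\psi$ a.e. This proves one inclusion and the last claim.

Conversely, if $z=\psi(x')$, then $d(\psi(\cdot),z)=\sup_{a\in\F_0}|a-a(x')|$ belongs to $\F$. If $\varphi$ is $1$-Lipschitz and $\{z_k\}\subset\psi(N_0)$ is dense in $Z$, then $\varphi\circ\psi=\inf_k\big(\varphi(z_k)+d(\psi(\cdot),z_k)\big)$ belongs to $\F$ as well.
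\end{proof}

\begin{lemma}
\label{Llength}
$Z$ is a length space.
\end{lemma}

\begin{proof}
Since $Z$ is complete, it suffices to find approximate midpoints \cite[Theorem~2.4.16]{BBI}. That is, we must show that $B(z,r)$ meets $B(z',r)$ whenever $d(z,z')/2<r<d(z,z')$. Suppose that these balls are disjoint, and let
$$
\varphi=(r-d(z,\cdot))_+-(r-d(z',\cdot))_+.
$$
After composition with $\psi$, each of the two terms is in $\F$, and its differential is zero a.e.\ on the set where the term is zero. At every point at least one term is zero, so $\varphi\circ\psi\in\F$. By Lemma~\ref{Ldual}, $\varphi$ is $1$-Lipschitz. But $\varphi(z)-\varphi(z')=2r>d(z,z')$.
\end{proof}

\subsection{Factorization through metric trees}
If $\alpha,\beta:Z\to\R$ are Lipschitz and $\alpha$ is bounded, then by Lemmata~\ref{Ldual} and~\ref{Lclosed} the form
$$
\omega(\alpha,\beta)=(\alpha\circ\psi)\,D(\beta\circ\psi)
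$$
is closed on $N$. A loop in $Z$ need not come from a loop in $N$. The next lemma shows that these forms nevertheless control every Lipschitz loop in $Z$.

\begin{lemma}
\label{Lloop}
If a finite sum $\sum_j\omega(\alpha_j,\beta_j)$ has a primitive in $W^{1,p}_{\loc}(N)$, then $\sum_j\int_\gamma\alpha_j\,d\beta_j=0$ for every closed Lipschitz curve $\gamma$ in $Z$.
\end{lemma}

\begin{proof}
The sum is a bounded multiple of $\xi$. By Lemma~\ref{Ldual}, its primitive equals $\vartheta\circ\psi$ for some Lipschitz function $\vartheta:Z\to\R$. Let $\Lambda>\sum_j\Lip\alpha_j\Lip\beta_j$. Fix $z\in Z$ and put
$$
\varphi=\vartheta-\vartheta(z)-\sum_j\alpha_j(z)\big(\beta_j-\beta_j(z)\big).
$$
We claim that
\begin{equation}
\label{quad}
|\varphi(z')|\leq 2\Lambda\,d(z,z')^2\quad\text{for all } z'\in Z.
\end{equation}
Let $r>d(z,z')$ and $\eps=2\Lambda r$. Almost everywhere on $\psi^{-1}(B(z,2r))$ we have
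$$
D(\varphi\circ\psi)=\sum_j\big(\alpha_j\circ\psi-\alpha_j(z)\big)D(\beta_j\circ\psi)=t\xi,\qquad |t|\leq\eps.
$$
The Lipschitz function
$$
\varphi_1=\min\big\{|\varphi|,\ \eps\,(2r-d(z,\cdot))_+\big\}
$$
vanishes outside $B(z,2r)$, so $\eps^{-1}\varphi_1\circ\psi\in\F$. By Lemma~\ref{Ldual}, $\varphi_1$ is $\eps$-Lipschitz. Since $\varphi_1(z)=0$,
$$
\varphi_1(z')\leq\eps\,d(z,z')<\eps\,(2r-d(z,z')).
$$
Hence the minimum at $z'$ equals $|\varphi(z')|$, and $|\varphi(z')|\leq 2\Lambda r\,d(z,z')$. Letting $r\to d(z,z')$ gives \eqref{quad}.

It follows from \eqref{quad} that $(\vartheta\circ\gamma)'=\sum_j(\alpha_j\circ\gamma)(\beta_j\circ\gamma)'$ a.e. The left-hand side has integral zero, because $\gamma$ is closed.
\end{proof}

\begin{proposition}
\label{Pbetti}
Every finite graph $G\subset Z$ satisfies $b(G)\leq\dim H^1(N;\R)$. If $N$ is simply connected, then $Z$ is a metric tree.
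\end{proposition}

\begin{proof}
Choose a spanning tree of $G$ and let $e_1,\ldots,e_b$, $b=b(G)$, be the remaining edges. Let $\gamma_i$ be a closed Lipschitz curve that runs once through $e_i$ and otherwise stays in the spanning tree.

Let $\beta_j$ be the distance to an endpoint of $e_j$. It is not constant on $e_j$. Consider the bounded Lipschitz functions on $Z$ that vanish on $G$ outside the open edge $e_j$. By the Stone--Weierstrass theorem, they are uniformly dense among continuous functions on $e_j$ vanishing at both endpoints. Hence one of them, $\alpha_j$, satisfies $\int_{\gamma_j}\alpha_j\,d\beta_j=1$. Clearly $\int_{\gamma_i}\alpha_j\,d\beta_j=0$ for $i\neq j$.

If $\sum_jc_j\,\omega(\alpha_j,\beta_j)$ has a primitive, then Lemma~\ref{Lloop}, applied to $\gamma_i$, gives $c_i=0$. Thus the classes of the forms $\omega(\alpha_j,\beta_j)$ are linearly independent in $H^1(N;\R)$.

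The image of a one-to-one Lipschitz mapping of $\Sph^1$ is a finite graph with $b=1$. If $N$ is simply connected, there is no such graph in $Z$, and Lemmata~\ref{Llength} and~\ref{Ltree} show that $Z$ is a metric tree.
\end{proof}

We now apply the construction to a mapping.

\begin{proposition}
\label{Pfactor}
Let $Y$ and $u$ be as in Theorem~\ref{Pos}, and let $Z$ and $\psi$ be built from the form $\xi$ of Lemma~\ref{Lrank}. Then there is a $\Gamma$-invariant $1$-Lipschitz mapping $\phi:Z\to Y$ such that $u\circ q=\phi\circ\psi$ a.e.
\end{proposition}

\begin{proof}
All functions $h_i\circ u\circ q$ belong to $\F$. By Lemma~\ref{Ldual}, there is an invariant set $N_1\subset N_0$ of full measure such that
$$
d\big(u(q(x)),u(q(x'))\big)=\sup_i\big|h_i(u(q(x)))-h_i(u(q(x')))\big|\leq d(\psi(x),\psi(x'))
$$
for $x,x'\in N_1$. Hence $\phi(\psi(x))=u(q(x))$ defines an invariant $1$-Lipschitz mapping on $\psi(N_1)$. It extends to $Z$ by \eqref{dense} and the completeness of $Y$.
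\end{proof}

\section{Proof of Theorem~\ref{Pos}}
\label{S5}

Let $q:N\to M$ be the universal covering. By Propositions~\ref{Pbetti} and~\ref{Pfactor}, $u\circ q=\phi\circ\psi$ on an invariant set $N_1\subset N_0$ of full measure, and $Z$ is a complete metric tree. For $\tau>0$ let
$$
E_\tau=\{x\in q(N_1):\ \M g_u(x)\leq\tau\},\qquad A_\tau=q^{-1}(E_\tau).
$$
Since $p>1$, we have $\M g_u\in L^p(M)$, and therefore
\begin{equation}
\label{small}
\tau^p\,|M\setminus E_\tau|\to 0\quad\text{as }\tau\to\infty.
\end{equation}
In particular, there is $\tau_0$ such that for $\tau\geq\tau_0$ the set $A_\tau$ meets every ball of radius $r_0/4$ in $N$.

\medskip
\noindent
{\bf Truncation in the tree.}

We claim that for $\tau\geq\tau_0$ the mapping $\psi$ is $C_0\tau$-Lipschitz on $A_\tau$, where $C_0$ depends only on $M$. For points at distance at most $r_0$ this is \eqref{dxi}. If $x,x'\in A_\tau$ and $d(x,x')>r_0$, divide a shortest curve between them into pieces of length between $r_0/4$ and $r_0/2$. Replace each interior division point by a point of $A_\tau$ at distance less than $r_0/4$. We get a chain of at most $4d(x,x')/r_0$ steps, each of length at most $r_0$. Adding up \eqref{dxi} along the chain proves the claim.

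By Lemma~\ref{Lext}, $\psi|_{A_\tau}$ extends to an equivariant $C_0\tau$-Lipschitz mapping $\psi_\tau:N\to Z$. The mapping $\phi\circ\psi_\tau$ is $\Gamma$-invariant, so it descends to $M$. With $\lambda=C_0\tau$, we obtain a $\lambda$-Lipschitz mapping $u_\lambda:M\to Y$ that equals $u$ on $E_\tau$. By \eqref{small}, $\lambda^p|\{u_\lambda\neq u\}|\to0$.

\medskip
\noindent
{\bf Convergence.}

Fix $x_0\in E_{\tau_0}$. Since $u_\lambda(x_0)=u(x_0)$, we have $d(u_\lambda,u(x_0))\leq\lambda\diam M$ everywhere. On $E_\tau$ the functions $h_i\circ u_\lambda$ and $h_i\circ u$ are equal, and so are their differentials a.e. Hence
$$
\varrho_p(u_\lambda,u)^p\leq C\int_{M\setminus E_\tau}\big(d(u,u(x_0))^p+g_u^p+\lambda^p\big),
$$
and the right-hand side tends to zero by \eqref{small}.
\hfill $\Box$

\begin{proof}[Proof of Corollary~\ref{Min}]
The space $W^{1,2}(B,Y)$ coincides with the Korevaar--Schoen space, and the energy is
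$$
\mathcal E(u)=c_m\int_B\int_{\Sph^{m-1}}\sup_i|D(h_i\circ u)(x)v|^2\,dv\,dx,
$$
because the supremum is the approximate metric derivative of $u$ in the direction $v$; see \cite[Section~4]{LW} and \cite{CE}.

Apply Propositions~\ref{Pbetti} and~\ref{Pfactor} with $M=N=\overline B$ and $p=2$. Then $u=\phi\circ\psi$, and $\psi\in W^{1,2}(B,Z)$ by Lemma~\ref{Ldual}. The supremum above equals $|\xi v|$ for $u$, and it is at most $|\xi v|$ for $\psi$. If $\psi'\in W^{1,2}(B,Z)$ has the same trace as $\psi$, then $\phi\circ\psi'$ has the same trace as $u$. Since $\phi$ is $1$-Lipschitz,
$$
\mathcal E(\psi)\leq\mathcal E(u)\leq\mathcal E(\phi\circ\psi')\leq\mathcal E(\psi').
$$
Thus $\psi$ is a minimizer with values in a complete metric tree. Minimizers with values in complete CAT(0) spaces are locally Lipschitz \cite[Theorem~2.4.6]{KS}. Hence $\psi$ and $u$ are locally Lipschitz in $B$.
\end{proof}

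\section{Proof of Theorem~\ref{Neg}}
\label{S6}

The proof has three steps:
\begin{enumerate}[1)]
\item We construct $u\in W^{1,p}(M,\Hb^n)$ that is explicit on a set $K$ of positive measure.
\item We show that every Lipschitz mapping $v$ satisfies $\pi\circ v\neq\pi\circ u$ a.e.\ on $K$.
\item We deduce a lower bound for $\varrho_p(u,v)$ that does not depend on $v$.
\end{enumerate}

\medskip
\noindent
{\bf Construction of the mapping $u$.}

Let $S\subset[2,3]$ be the Smith--Volterra--Cantor set. It is compact and nowhere dense, it has positive measure, it contains $2$ and $3$, and its gaps have lengths $4^{-k}$. The function
$$
\mu(s)=\int_2^s\dist(\tau,S)\,d\tau
$$
is strictly increasing on $\R$, and $|\mu(s)-\mu(s')|\leq|s-s'|^2$ for $s,s'\in S$.

Choose smooth $\theta:\R^n\to\R^n$ and $\chi:\R^n\to[0,1]$, with compact supports in $(-2,2)^n$, such that $\theta(x)=x$ on $[0,1]^n$ and $\chi=1$ on the support of $\theta$. For $x\in\R^n$ and $s\in S$ let
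$$
U(x,s)=\big(\theta(x),\ \chi(x)\mu(s)e_1,\ \mu(s)\theta_1(x)\big)\in\Hb^n.
$$
For fixed $s$ this mapping is horizontal, because $\chi\,D\theta_1=D\theta_1$. So it is Lipschitz in $x$, uniformly in $s$. Moreover, with $\delta=\mu(s')-\mu(s)$,
$$
U(x,s)^{-1}U(x,s')=\big(0,\ \chi(x)\delta e_1,\ \delta\theta_1(x)\big),
$$
and (H1) gives $d(U(x,s),U(x,s'))\leq C|\delta|^{1/2}\leq C|s-s'|$. Put $U=o$ outside $(-2,2)^n\times(1,4)$. Now $U$ is defined and Lipschitz on a closed set $A\subset\R^{n+1}$.

The complement of $A$ is the union of the boxes $(-2,2)^n\times(a,b)$, where $(a,b)$ is a component of $(1,4)\setminus S$. The number $\ell=b-a$ is the reciprocal of an integer, so such a box is tiled by one layer of cubes $Q$ of side $\ell$. Using (H3), extend $U$ to the faces of these cubes of dimensions $1,2,\ldots,n$, in this order. The Lipschitz constants on the boundaries $\partial Q$ are bounded independently of the box. Finally, extend $U$ to each cube $Q$ so that it is constant on rays from the center $c_Q$.

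Let $h:\Hb^n\to\R$ be $1$-Lipschitz, and let $H$ be an extension of $h\circ U|_A$ to $\R^{n+1}$ with the same Lipschitz constant. In each cube $Q$,
$$
|h\circ U-H|\leq C\ell,\qquad |D(h\circ U-H)(z)|\leq\frac{C\ell}{|z-c_Q|}.
$$
Since $p<n+1$, the $p$-th power of the last bound has integral at most $C|Q|$ over $Q$. Hence $h\circ U-H$ belongs to $W^{1,p}_0$ of each box, and the sum over all boxes converges in $W^{1,p}$. Thus $h\circ U\in W^{1,p}_{\loc}(\R^{n+1})$, and $|D(h\circ U)|$ is bounded by an $L^p$ function that does not depend on $h$.

Identify an open subset of the interior of $M$ with $\R^m=\R^n\times\R^{m-n}$ by a diffeomorphism. Let $u(x,w)=U(x,|w|)$ there, and let $u=o$ elsewhere. Since $u=o$ outside the compact set $\{x\in[-2,2]^n,\ 1\leq|w|\leq4\}$, polar coordinates in $w$ show that $u\in W^{1,p}(M,\Hb^n)$. The set
$$
K=\{(x,w):\ x\in(0,1)^n,\ |w|\in S\}
$$
has positive measure, and
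\begin{equation}
\label{onK}
u(x,w)=\big(x,\ \mu(|w|)e_1,\ \mu(|w|)x_1\big)\quad\text{on } K.
\end{equation}

\medskip
\noindent
{\bf Lipschitz mappings miss $u$.}

Let $v:M\to\Hb^n$ be Lipschitz. For a unit vector $\nu\in\R^{m-n}$, let $F:\R^{n+1}\to\R^{n+1}$ consist of the coordinates $x_1,\ldots,x_n,y_1$ of $v(x,s\nu)$. This mapping is locally Lipschitz. Its image has measure zero by (H2), so $\det DF=0$ a.e.\ by the area formula. By Lemma~\ref{Lrigid}, $F(x,s)\neq(x,\mu(s))$ for almost all $(x,s)$. In view of \eqref{onK}, integration over $\nu$ gives
\begin{equation}
\label{miss}
\pi\circ v\neq\pi\circ u\quad\text{a.e.\ on } K.
\end{equation}

\medskip
\noindent
{\bf Lower bound for the distance.}

This step is a special case of the rigidity of $\varrho_p$ discovered in \cite{DHLT}. Let $\partial_1$ denote the derivative with respect to $x_1$. At almost every $z\in K$ the following hold:
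\begin{itemize}
\item the points $a=u(z)$ and $b=v(z)$ have different projections, by \eqref{miss};
\item $v$ is differentiable as a mapping into $\R^{2n+1}$;
\item the weak derivatives $\partial_1(h_i\circ u)$ and $\partial_1(h_i\circ v)$ equal the classical ones, for all $i$.
\end{itemize}
Fix such a point. By \eqref{onK}, $u(z+\tau e_1)=a\,(\tau e_1,0,0)$ for small $\tau$. For $y\in\Hb^n$ put
$$
I(y)=\partial_1\,d(u(\cdot),y)(z),\qquad J(y)=\partial_1\,d(v(\cdot),y)(z).
$$
By (H4), $I$ is defined and continuous where $\pi(y)\neq\pi(a)$, and $J$ is defined and continuous where $\pi(y)\neq\pi(b)$. In particular, $J$ is continuous at $a$.

The line $\tau\mapsto a\,(\tau e_1,0,0)$ is isometric to $\R$. So at the points $y=a\,(\mp\eps e_1,0,0)$, $\eps>0$, we have $I(y)=\pm1$, while $J(y)\to J(a)$ as $\eps\to0$. Since $\{y_i\}$ is dense,
$$
\sup_i\big|\partial_1(h_i\circ u)(z)-\partial_1(h_i\circ v)(z)\big|\geq\max\{|1-J(a)|,\,|1+J(a)|\}\geq1.
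$$
Therefore $\varrho_p(u,v)\geq c\,|K|^{1/p}$, where $c>0$ depends only on the chart. This proves Theorem~\ref{Neg}. Together with Theorem~\ref{Pos} and (H2), it also proves Theorem~\ref{Main}.
\hfill $\Box$

\section{Proof of Theorem~\ref{Smooth}}
\label{S7}

\noindent
{\bf Necessity of $p\geq2$.}

Let $1\leq p<2$, and let $u$ and $U$ be the mappings of Section~\ref{S6} for $n=1$. Suppose that $\sigma_p(v_k,u)\to0$ for some Lipschitz mappings $v_k:M\to\Hb^1$. By Fubini's theorem there are a unit vector $\nu$ and a subsequence along which the mappings $\pi(v_k(x,s\nu))$ converge to $F=\pi\circ U$ in $W^{1,1}_{\loc}(\{s>0\})$ and a.e. As we saw in Section~\ref{S6}, each of them has vanishing Jacobian, so it satisfies \eqref{renorm}. For $n=1$ this condition passes to the limit. But $F(x,s)=(x,\mu(s))$ on $[0,1]\times S$, which contradicts Lemma~\ref{Lrigid}(b).

\medskip
\noindent
{\bf Reduction to a finite graph.}

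Now let $p\geq2$ and $u\in W^{1,p}(M,\Hb^1)$. The differentials of $\pi\circ u_\lambda$ and $\pi\circ u$ agree a.e.\ on $\{u_\lambda=u\}$, and elsewhere they are bounded by $C(\lambda+g_u)$. So Theorem~\ref{Pos} gives $\sigma_p(u_\lambda,u)\to0$, and we may assume that $u$ is Lipschitz.

Apply Section~\ref{S4} with $N=M$. Since $|\xi|=g_u$ is bounded, \eqref{dxi} shows that $\psi$ extends to a Lipschitz mapping $M\to Z$. By continuity, $u=\phi\circ\psi$ everywhere. By \eqref{dense}, $Z=\psi(M)$, so $Z$ is a compact length space and hence geodesic. By Proposition~\ref{Pbetti}, Lemma~\ref{Lgraph} applies to $Z$. Let
$$
u_j=\phi\circ r_j\circ\psi.
$$
Then $u_j\to u$ uniformly. We have $u_j=u$ on the closed set $K_j=\psi^{-1}(G_j)$, and $u_j$ is locally constant outside it. Hence $D(\pi\circ u_j)=\mathbf 1_{K_j}D(\pi\circ u)$ a.e. The sets $K_j$ increase, so these differentials converge in $L^p$. Their limit must be $D(\pi\circ u)$, because $u_j\to u$ uniformly. Thus $\sigma_p(u_j,u)\to0$.

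It remains to approximate a mapping $\phi\circ w$, where $G=G_j$ and $w=r_j\circ\psi:M\to G$ is Lipschitz. We may assume that $G$ is not a point. Identify each edge $e$ with $[0,\ell_e]$ by arc-length. Let $M_e$ be the preimage of the open edge, and let $w_e:M_e\to(0,\ell_e)$ be the restriction of $w$. Since the metric on $G$ is the path metric, $w_e$ is locally Lipschitz and its differential is bounded.

\medskip
\noindent
{\bf Smoothing the edges.}

The restriction of $\phi$ to an edge is a $1$-Lipschitz curve $\gamma:[0,\ell]\to\Hb^1$. For small $\delta>0$ choose $c\in C_c^\infty((0,\ell-\delta),\R^2)$ with $|c|\leq1$, whose distance to $(\pi\circ\gamma)'$ in $L^1(0,\ell-\delta)$ is less than $\delta$. Take it so close that the horizontal curve which starts at $\gamma(0)$, and whose projection has velocity $c$, stays within distance $\delta$ of $\gamma$ on $[0,\ell-\delta]$. This curve ends within distance $2\delta$ of $\gamma(\ell)$. Continue it to $\gamma(\ell)$ along a smooth geodesic, traversed in time $\delta$ with speed at most $4$, and stationary near both ends.

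Letting $\delta\to0$ along a suitable sequence, we get mappings $\phi_k:G\to\Hb^1$ that converge uniformly to $\phi$. They equal $\phi$ at the vertices and are constant near each vertex. On every edge they are smooth and horizontal, their speed is at most $4$, and $(\pi\circ\phi_k)'\to(\pi\circ\phi)'$ a.e.

Almost everywhere in $M_e$,
$$
D(\pi\circ\phi_k\circ w)=(\pi\circ\phi_k)'(w_e)\,Dw_e,
$$
and likewise for $\phi$. Here $Dw_e=0$ a.e.\ on the preimage of any null set. On the preimages of the vertices all the differentials vanish a.e. By dominated convergence, $\sigma_p(\phi_k\circ w,\phi\circ w)\to0$.

\medskip
\noindent
{\bf Smoothing the mapping $w$.}

Fix $k$. Choose $\eta>0$ such that all edges are longer than $6\eta$ and $\phi_k$ is constant on the $3\eta$-neighborhood of each vertex. Extend the restriction of $\phi_k$ to an edge $e$ by constants to a smooth horizontal curve $\phi_{k,e}:\R\to\Hb^1$. For $0<\delta<\eta$, a partition of unity and convolution give smooth functions $w_{e,\delta}:M_e\to\R$ with
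$$
\sup_{M_e}|w_{e,\delta}-w_e|<\delta,\qquad\|Dw_{e,\delta}-Dw_e\|_{L^p(M_e)}<\delta.
$$
Define $v_\delta=\phi_{k,e}\circ w_{e,\delta}$ on each $M_e$, and $v_\delta=\phi\circ w$ on the preimage of the set of vertices.

On each $M_e$ the mapping $v_\delta$ is smooth and horizontal. If $a$ is a vertex, then $v_\delta$ is constant on the open set $w^{-1}(B(a,\eta))$. These open sets cover $M$, so $v_\delta$ is a horizontal $C^\infty$-mapping. Finally, the curves $\phi_{k,e}$ have bounded first and second derivatives, and hence $\sigma_p(v_\delta,\phi_k\circ w)\to0$ as $\delta\to0$.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco, An approximation lemma for $W^{1,p}$ functions. In: \emph{Material instabilities in continuum mechanics}, Oxford Univ. Press, 1988, 1--5.

\bibitem{ABC} G. Alberti, S. Bianchini, G. Crippa, Structure of level sets and Sard-type properties of Lipschitz maps. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 12 (2013), 863--902.

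\bibitem{AK} L. Ambrosio, B. Kirchheim, Rectifiable sets in metric and Banach spaces. \emph{Math. Ann.} 318 (2000), 527--555.

\bibitem{Bethuel} F. Bethuel, The approximation problem for Sobolev maps between two manifolds. \emph{Acta Math.} 167 (1991), 153--206.

\bibitem{BZ} F. Bethuel, X. Zheng, Density of smooth functions between two manifolds in Sobolev spaces. \emph{J. Funct. Anal.} 80 (1988), 60--75.

\bibitem{BBI} D. Burago, Yu. Burago, S. Ivanov, \emph{A course in metric geometry}. Amer. Math. Soc., 2001.

\bibitem{CL} L. Capogna, F.-H. Lin, Legendrian energy minimizers. I. Heisenberg group target. \emph{Calc. Var. Partial Differential Equations} 12 (2001), 145--171.

\bibitem{CE} P. Creutz, N. Evseev, An approach to metric space-valued Sobolev maps via weak$^*$ derivatives. \emph{Anal. Geom. Metr. Spaces} 12 (2024).

\bibitem{CS} P. Creutz, E. Soultanis, Maximal metric surfaces and the Sobolev-to-Lipschitz property. \emph{Calc. Var. Partial Differential Equations} 59 (2020).

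\bibitem{DHLT} N. DeJarnette, P. Haj\l{}asz, A. Lukyanenko, J. T. Tyson, On the lack of density of Lipschitz mappings in Sobolev spaces with Heisenberg target. \emph{Conform. Geom. Dyn.} 18 (2014), 119--156.

\bibitem{EH} B. Esmayli, P. Haj\l{}asz, Lipschitz mappings, metric differentiability, and factorization through metric trees. \emph{J. Lond. Math. Soc.} 106 (2022).

\bibitem{GH} P. Goldstein, P. Haj\l{}asz, Smooth approximation of mappings with rank of the derivative at most $1$. arXiv:2205.09941.

\bibitem{Gromov} M. Gromov, Carnot--Carath\'eodory spaces seen from within. In: \emph{Sub-Riemannian geometry}, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem{GK} F. Gu\'eritaud, F. Kassel, Maximally stretched laminations on geometrically finite hyperbolic manifolds. \emph{Geom. Topol.} 21 (2017), 693--840.

\bibitem{HK} P. Haj\l{}asz, P. Koskela, Sobolev met Poincar\'e. \emph{Mem. Amer. Math. Soc.} 145 (2000), no.~688.

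\bibitem{HS} P. Haj\l{}asz, A. Schikorra, Lipschitz homotopy and density of Lipschitz mappings in Sobolev spaces. \emph{Ann. Acad. Sci. Fenn. Math.} 39 (2014), 593--604.

\bibitem{HST} P. Haj\l{}asz, A. Schikorra, J. T. Tyson, Homotopy groups of spheres and Lipschitz homotopy groups of Heisenberg groups. \emph{Geom. Funct. Anal.} 24 (2014), 245--268.

\bibitem{HZ} P. Haj\l{}asz, S. Zimmerman, Geodesics in the Heisenberg group. \emph{Anal. Geom. Metr. Spaces} 3 (2015), 325--337.

\bibitem{HangLin} F. Hang, F.-H. Lin, Topology of Sobolev mappings. II. \emph{Acta Math.} 191 (2003), 55--107.

\bibitem{Kirk} W. A. Kirk, Hyperconvexity of $\R$-trees. \emph{Fund. Math.} 156 (1998), 67--72.

\bibitem{KS} N. J. Korevaar, R. M. Schoen, Sobolev spaces and harmonic maps for metric space targets. \emph{Comm. Anal. Geom.} 1 (1993), 561--659.

\bibitem{LW} A. Lytchak, S. Wenger, Area minimizing discs in metric spaces. \emph{Arch. Ration. Mech. Anal.} 223 (2017), 1123--1182.

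\bibitem{Magnani} V. Magnani, Unrectifiability and rigidity in stratified groups. \emph{Arch. Math.} 83 (2004), 568--576.

\bibitem{Schikorra} A. Schikorra, H\"older-topology of the Heisenberg group. arXiv:1810.07728.

\bibitem{Stollmann} P. Stollmann, A dual characterization of length spaces with application to Dirichlet metric spaces. \emph{Studia Math.} 198 (2010), 221--233.

\bibitem{WY1} S. Wenger, R. Young, Lipschitz extensions into jet space Carnot groups. \emph{Math. Res. Lett.} 17 (2010), 1137--1149.

\bibitem{WY2} S. Wenger, R. Young, Lipschitz homotopy groups of the Heisenberg groups. \emph{Geom. Funct. Anal.} 24 (2014), 387--402.

\bibitem{Zust} R. Z\"ust, Some results on maps that factor through a tree. \emph{Anal. Geom. Metr. Spaces} 3 (2015), 73--92.

\end{thebibliography}

\end{document}
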